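\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{d}}
\newcommand{\Mbig}{\mathcal{M}_{\mathrm{big}}}
\newcommand{\R}{\mathbb{R}}

\title[Local non-collapsing in big cohomology classes]{A short proof of the local non-collapsing volume estimate in big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the non-collapsing volume estimate of Do--Nguyen--Vu for currents in big cohomology classes which are K\"ahler on an open subset of the manifold. It uses one auxiliary Monge--Amp\`ere equation and one integration by parts on a ball where the metric is smooth. The same argument gives the optimal exponent $2np/(p-n)$ under a local $L^1\log^p L$ bound on the volume density.
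\end{abstract}

\maketitle

\noindent {\bf Classification AMS 2020:} 32U15, 32Q15, 53C23.

\section{Introduction}

Lower bounds for volumes of balls are a basic ingredient in compactness theorems for K\"ahler metrics. Guo--Phong--Song--Sturm \cite{GPSS1,GPSS2} discovered that such bounds, together with Sobolev inequalities, follow from a global integrability condition on the volume density, with no curvature assumption. Their results were extended in \cite{GT,GPSS3,Vu} and, to big cohomology classes, in \cite{NV}. Recently Zhang--Zhang \cite{ZZ} reached the optimal exponents for smooth metrics under this global condition.

The local problem, in which the hypothesis concerns a single geodesic ball, goes back to Guo--Song \cite{GS}, who assumed a lower Ricci bound on that ball. Vu \cite{Vu} obtained an estimate from the integrability of the density on the ball and a bound on the potential, and Do--Nguyen--Vu \cite{DNV} extended it to big classes. The purpose of this paper is to give a short proof of their theorem. We first recall the setting.

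Let $(X,\omega_X)$ be a connected compact K\"ahler manifold of dimension $n$. Fix a norm on $H^{1,1}(X,\R)$ and smooth representatives $\theta_\alpha$ of the classes $\alpha$ such that $\|\theta_\alpha\|_{\mathcal C^2}$ is at most a fixed multiple of $\|\alpha\|$. When $\{\theta\}$ is big, $V_\theta$ denotes the largest non-positive $\theta$-psh function. For $A>0$, let $\Mbig(X,A)$ be the set of closed positive $(1,1)$-currents $T=\theta_\alpha+dd^c\varphi$, with $\alpha$ big and $\varphi$ $\theta_\alpha$-psh, which are smooth K\"ahler forms on some non-empty open set $U_T\subset X$ and satisfy
\[
\|\alpha\|\le A,\qquad V_{\theta_\alpha}-A\le \varphi\le V_{\theta_\alpha}+A .
\]
For such a current we write $V_T:=\int_X\langle T^n\rangle$ for its non-pluripolar mass, and
\[
f:=V_T^{-1}\,T^n/\omega_X^n\quad\text{on } U_T .
\]
The K\"ahler metric $T$ on $U_T$ defines a distance $\dist_T$, open balls $B_T(x,r)$ and a volume $\vol_T(E):=\int_E T^n$. If $U\subset U_T$ is open and $x\in U$, then $\dist_T(x,\partial U)$ stands for the supremum of the radii $r$ such that $B_T(x,r)\Subset U$.

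\begin{theorem}[{\cite[Theorem 1.1]{DNV}}]\label{thm-DNV}
Given $A,K>0$, $p_0>1$ and $q\in(1,n/(n-1))$, there is a constant $C=C(\omega_X,p_0,A,K,q)>0$ with the following property. If $T\in\Mbig(X,A)$, $x_0\in U_T$, $0<R_0\le \dist_T(x_0,\partial U_T)$ and
\begin{equation}\label{eq-Lp}
\int_{B_T(x_0,R_0)} f^{p_0}\,\omega_X^n\le K,
\end{equation}
then
\[
\vol_T(B_T(x_0,r))\ge C\,r^{4nq/(q-1)}\,V_T
\]
for every $r\in(0,R_0/2]$ such that $B_T(x_0,r)\ne X$.
\end{theorem}

The condition $B_T(x_0,r)\neq X$ is automatic unless $U_T=X$. It is not written in \cite{DNV}, but it excludes only a trivial case. Indeed, if the ball is all of $X$, then its volume is $V_T$ and the inequality reads $Cr^{4nq/(q-1)}\le1$. This holds for $r\le 1$, since we may take $C\le1$. It fails for large $r$, which would otherwise be allowed because $\dist_T(x_0,\partial U_T)=+\infty$ when $U_T=X$.

Our argument proves the following stronger statement at no extra cost.

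\begin{theorem}\label{thm-main}
Given $A,K>0$ and $p>n$, there is a constant $C=C(\omega_X,p,A,K)>0$ with the following property. If $T\in\Mbig(X,A)$, $x_0\in U_T$, $0<R_0\le \dist_T(x_0,\partial U_T)$ and
\begin{equation}\label{eq-entropy}
\int_{B_T(x_0,R_0)} f|\log f|^{p}\,\omega_X^n\le K,
\end{equation}
then
\[
\vol_T(B_T(x_0,r))\ge C\,r^{2np/(p-n)}\,V_T
\]
for every $r\in(0,R_0/2]$ such that $B_T(x_0,r)\ne X$.
\end{theorem}

The exponent $2np/(p-n)$ is the one obtained in \cite{GS} under a lower Ricci bound, and in \cite{ZZ} for smooth metrics under a global entropy bound. It cannot be lowered in general, by \cite[Example 3.1]{GS}. Since \eqref{eq-Lp} implies a bound of the form \eqref{eq-entropy} for every $p$, the exponent in Theorem~\ref{thm-DNV} may be replaced by any number greater than $2n$. We also recover \cite[Corollary 1.2]{DNV} in the following form.

\begin{corollary}\label{cor-main}
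Let $A,K,p,C$ be as in Theorem~\ref{thm-main} and put $a:=2np/(p-n)$. Let $T\in\Mbig(X,A)$, and let $U\subset U_T$ be an open set such that $U\ne X$ and $\int_U f|\log f|^p\omega_X^n\le K$. Then for all $x\in U$ and $0<r\le \dist_T(x,\partial U)/2$,
\[
\dist_T(x,\partial U)\le 2C^{-1/a},\qquad \vol_T(B_T(x,r))\ge Cr^aV_T .
\]
\end{corollary}

Let us compare the proofs. In \cite{Vu,DNV} one applies a uniform Sobolev inequality to an auxiliary metric and transfers the result to $T$ by mixed energy estimates. In a big class both currents are singular, and this requires regularization, integration by parts and a Cauchy--Schwarz inequality in the complex Sobolev space. The proof in \cite{ZZ} passes through Green's function and a Sobolev inequality. None of these tools appears below, and neither does a uniform $L^\infty$-estimate. We use the auxiliary current only to produce a positive superharmonic function on a ball where $T$ is smooth.

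The closest earlier argument is that of Guo--Song \cite{GS}, which builds on \cite{GPT}. From it we take the auxiliary equation concentrated on the ball, the use of the difference of the two potentials, and the combination of exponential integrability with a Young-type inequality. Guo--Song need the Ricci bound twice: for the Laplacian of the distance function, and for volume doubling. Our observation is that both uses can be avoided by classical devices. The first is replaced by Picone's inequality (see e.g. \cite{AH}), which involves only the gradient of the distance. The second is replaced by choosing a radius at which doubling holds automatically, as in Perelman's non-collapsing theorem (see \cite[Section 13]{KL}). Related estimates of Faber--Krahn type appear in \cite{ZZ} and, on K\"ahler cones, in \cite[Section 4.1]{Liu}.

Section~\ref{sec-tools} states the three standard results that we use. Section~\ref{sec-energy} contains the key estimate, and the main results are deduced in Section~\ref{sec-proof}.

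\section{Tools from pluripotential theory}\label{sec-tools}

Let $\theta$ be a smooth closed $(1,1)$-form in a big class $\alpha$. A $\theta$-psh function $\psi$ has \emph{minimal singularities} if $\psi=V_\theta+O(1)$. The mass $\int_X\langle(\theta+dd^c\psi)^n\rangle$ is the same for all such $\psi$, and it is the volume $\mathrm{vol}(\alpha)$ of the class; see \cite[Section 1]{BEGZ}. On an open set where the potentials are locally bounded, non-pluripolar products are the usual Bedford--Taylor products.

The first result is the solution of the Calabi problem in a big class.

\begin{theorem}[{\cite[Theorems A and B]{BEGZ}}]\label{thm-BEGZ}
If $\nu$ is a positive measure of mass $\mathrm{vol}(\alpha)$ with bounded density with respect to $\omega_X^n$, then there is a $\theta$-psh function $\psi$ with minimal singularities such that $\langle(\theta+dd^c\psi)^n\rangle=\nu$ and $\sup_X\psi=0$.
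\end{theorem}

The second is the weak form of the inequality between arithmetic and geometric means.

\begin{lemma}[{\cite[Theorem 1.3]{Dinew}, \cite[Proposition 1.11]{BEGZ}}]\label{lem-AMGM}
On a complex manifold of dimension $n$, let $T$ be a K\"ahler form and let $S$ be a closed positive $(1,1)$-current with locally bounded potentials. If $S^n\ge\Lambda^nT^n$ for a constant $\Lambda\ge0$, then $S\wedge T^{n-1}\ge\Lambda T^n$.
\end{lemma}

The third is the uniform exponential integrability of quasi-psh functions.

\begin{lemma}[{\cite[Proposition 2.1]{Tian}, \cite[Theorem 8.11]{GZ}}]\label{lem-Skoda}
There are constants $\beta_0,C_0>0$, depending only on $(X,\omega_X)$, such that $\int_Xe^{-\beta_0u}\omega_X^n\le C_0$ for every $\omega_X$-psh function $u$ with $\sup_Xu=0$.
\end{lemma}

\section{Energy estimate}\label{sec-energy}

From now on we fix $p>n$ and $T=\theta+dd^c\varphi\in\Mbig(X,A)$, where $\theta=\theta_\alpha$. We put
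\[
\mu:=V_T^{-1}T^n=f\omega_X^n\quad\text{on }U_T,
\]
so that $\mu(U_T)\le1$. Since $\varphi$ has minimal singularities, $V_T=\mathrm{vol}(\alpha)$. We also have $\theta\le A'\omega_X$ for a constant $A'=A'(\omega_X,A)>0$. The letters $C_1,C_2,\ldots$ denote positive constants depending only on $\omega_X,p,A,K$.

The aim of this section is to compare the volumes of two concentric balls.

\begin{proposition}\label{prop-key}
Let $x\in U_T$ and $0<r\le1$. Assume that $B:=B_T(x,r)\Subset U_T$ and that $\int_Bf|\log f|^p\omega_X^n\le K$. Then $B':=B_T(x,r/2)$ satisfies
\[
r^2\,\mu(B')^{1+1/p}\le C_1\,\mu(B)^{1+1/n}.
\]
\end{proposition}

We need Picone's inequality for a supersolution which may not be smooth. Gradients are taken with respect to $T$, and $c_n>0$ is the dimensional constant such that $du\wedge d^cw\wedge T^{n-1}=c_n(\nabla u\cdot\nabla w)\,T^n$ for real functions $u,w$.

\begin{lemma}\label{lem-Picone}
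Let $\Omega\subset U_T$ be open, and let $h\ge1$ be a bounded function on $\Omega$ such that $-h$ is quasi-psh and $-dd^ch\wedge T^{n-1}\ge\lambda T^n$ for a constant $\lambda$. Then every Lipschitz function $\eta$ with compact support in $\Omega$ satisfies
\[
\lambda\int_\Omega\frac{\eta^2}{h}\,d\mu\le c_n\int_\Omega|\nabla\eta|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Bounded psh functions belong to $W^{1,2}_{\rm loc}$, hence so does $h$. As $T$ is smooth and closed, the hypothesis says that
\[
\lambda\int_\Omega\xi\,d\mu\le c_n\int_\Omega\nabla\xi\cdot\nabla h\,d\mu
\]
for every smooth $\xi\ge0$ with compact support. By mollification, this remains true for every compactly supported $\xi\ge 0$ in $W^{1,2}(\Omega)$. Take $\xi=\eta^2/h$ and observe that
\[
\nabla\Big(\frac{\eta^2}{h}\Big)\cdot\nabla h=|\nabla\eta|^2-\Big|\nabla\eta-\frac{\eta}{h}\nabla h\Big|^2\le|\nabla\eta|^2 .\qedhere
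\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Put $v:=\mu(B)>0$. The measure $v^{-1}\mathbf 1_BT^n$ has mass $V_T$, and its density is bounded because $B\Subset U_T$. Theorem~\ref{thm-BEGZ} gives a current $S=\theta+dd^c\psi$ with minimal singularities such that
\[
\langle S^n\rangle=v^{-1}\mathbf 1_BT^n,\qquad \sup_X\psi=0 .
\]
The function $\varphi$ is smooth on $U_T$ and $\psi=\varphi+O(1)$, so $\psi$ is bounded on $B$. The size of this bound plays no role. Define
\[
h:=\varphi-\psi+A+1\quad\text{on }B .
\]
Since $\psi\le V_\theta\le\varphi+A$ and $\varphi\le A$, we have
\begin{equation}\label{eq-h}
1\le h\le 2A+1-\psi .
\end{equation}
We estimate the integrals of $h^{-1}$ and $h^p$ in turn.

By Lemma~\ref{lem-AMGM},
\[
-dd^ch\wedge T^{n-1}=S\wedge T^{n-1}-T^n\ge(v^{-1/n}-1)\,T^n\quad\text{on }B .
\]
Let $\eta:=\min\{1,\max\{0,3-4\dist_T(x,\cdot)/r\}\}$. This function has compact support in $B$, equals $1$ on $B'$, and satisfies $|\nabla\eta|\le4/r$ almost everywhere. Lemma~\ref{lem-Picone}, together with $\eta^2/h\le1$ and $r\le1$, yields
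\begin{equation}\label{eq-inverse}
v^{-1/n}\int_{B'}\frac{d\mu}{h}\le\int_B\Big(\frac{\eta^2}{h}+c_n|\nabla\eta|^2\Big)d\mu\le(1+16c_n)\,r^{-2}v .
\end{equation}

Next, put $\beta:=\beta_0/A'$. Lemma~\ref{lem-Skoda} for $u=\psi/A'$ and \eqref{eq-h} give $\int_Be^{\beta h}\omega_X^n\le C_2$. At each point of $B$, either $f\le e^{\beta h/2}$ or $h\le(2/\beta)\log f$. Therefore
\[
h^pf\le h^pe^{\beta h/2}+(2/\beta)^pf|\log f|^p\le C_3\big(e^{\beta h}+f|\log f|^p\big),
\]
and integration against $\omega_X^n$ gives
\begin{equation}\label{eq-moment}
\int_Bh^p\,d\mu\le C_4 .
\end{equation}

Finally, apply H\"older's inequality to $1=h^{-p/(p+1)}h^{p/(p+1)}$ and use \eqref{eq-inverse} and \eqref{eq-moment}:
\[
\mu(B')^{1+1/p}\le\Big(\int_{B'}\frac{d\mu}{h}\Big)\Big(\int_{B'}h^p\,d\mu\Big)^{1/p}\le C_1\,r^{-2}\,v^{1+1/n}.\qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
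Put $a:=2np/(p-n)$, so that $a>2n$ and $2/a=1/n-1/p$. We first show that there is a constant $c=c(\omega_X,p,A,K)>0$ such that
\begin{equation}\label{eq-small}
\mu(B_T(x,r))\ge c\,r^a
\end{equation}
for every ball satisfying the hypotheses of Proposition~\ref{prop-key}.

Write $v(s):=\mu(B_T(x,s))$. Since $T$ is a smooth metric near $x$ and $a>2n$, the ratio $v(s)/s^a$ tends to $+\infty$ as $s\to0$. Hence, among the radii $r,r/2,r/4,\ldots$, there is one, say $s$, at which this ratio is smallest. In particular $v(s/2)\ge2^{-a}v(s)$. Proposition~\ref{prop-key}, applied to $B_T(x,s)$, then gives
\[
s^2\le 2^{a(1+1/p)}C_1\,v(s)^{1/n-1/p}=C_5\,v(s)^{2/a}.
\]
Thus $v(r)/r^a\ge v(s)/s^a\ge C_5^{-a/2}=:c$, which is \eqref{eq-small}. This proves the theorem when $r\le1$.

Suppose now that $1<r\le R_0/2$ and $B_T(x_0,r)\ne X$. Since $X$ is connected and $B_T(x_0,r)\Subset U_T$, this ball has a boundary point in $U_T$, at distance $r$ from $x_0$. So $\dist_T(x_0,\cdot)$ takes every value in $[0,r]$, and for each integer $0\le j\le r/2$ we can choose $x_j$ with $\dist_T(x_0,x_j)=2j$. The balls $B_T(x_j,1)$ are disjoint and contained in $B_T(x_0,r+1)$. As $r+1<R_0$, each of them satisfies \eqref{eq-small}. There are more than $r/2$ of them and $\mu(U_T)\le1$, so $cr/2\le1$. Consequently
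\[
\mu(B_T(x_0,r))\ge\mu(B_T(x_0,1))\ge c\ge c\,(c/2)^a\,r^a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-DNV}]
Take $p:=2nq/(q+1)$. Then $p>n$ and $2np/(p-n)=4nq/(q-1)$. The function $t|\log t|^p/(1+t^{p_0})$ is bounded on $(0,\infty)$, so \eqref{eq-Lp} implies \eqref{eq-entropy} with a constant depending only on $\omega_X,p_0,K,q$. It remains to apply Theorem~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Apply Theorem~\ref{thm-main} with $x_0=x$ and $R_0=\dist_T(x,\partial U)$, noting that $B_T(x,R_0)\subset U\ne X$. This gives the volume estimate. Since $\vol_T(U)\le V_T$, it also gives $Cr^a\le1$ for all $r\le R_0/2$, that is, $R_0\le2C^{-1/a}$.
\end{proof}

\end{document}
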